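# Resultants and integrability of local intersection numbers over adelic curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Chen and Moriwaki on which arithmetic intersection theory over adelic curves rests. The local height of a projective scheme is identified with the size of its resultant by varying the hyperplane sections. The measurability of the local intersection number then follows, at all places at once, by writing it as an infimum of countably many measurable functions.

## Introduction

Since the work of Weil and Néron, the height of a point has been understood as a sum of local terms, one for each place of the base field. The intersection theory of Arakelov, Gillet and Soulé gave a meaning to the height of a variety of any dimension, and the adelic metrics of Zhang [Zh95] freed this height from the choice of an integral model. In parallel, Philippon measured a variety by the size of its Chow form. The two points of view were compared in [Ph91, So91, BGS94].

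Over a number field, all but finitely many local terms vanish. This is no longer so when the places are parametrized by a measure space, as for the $M$-fields of Gubler [Gu97] and the adelic curves of Chen and Moriwaki [CM20]. The sum becomes an integral, whose existence has to be proved. Chen and Moriwaki did so in [CM21], and later constructions such as [CG24, DHS24, Sé25] take their result as an input. The purpose of this article is to give a simpler proof of it.

Let $S=(K,(\Omega,\mathcal A,\nu),\phi)$ be an adelic curve and $X$ be a projective $K$-scheme of dimension $d$. Let $D_0,\dots,D_d$ be Cartier divisors on $X$ which intersect properly, each equipped with a family of Green functions $g_i=(g_{i,\omega})_{\omega\in\Omega}$. We write $\overline D_i=(D_i,g_i)$ and denote by $(\overline D_0\cdots\overline D_d)_\omega$ the local intersection number at $\omega$. The result in question is the following [CM21, Theorem B].

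**Theorem.**

**(1)** *Let $f_i:X\to\mathbb P(E_i)$ be closed immersions, for example those given by complete very ample linear systems. Assume that $D_i=\operatorname{div}(s_i)$ with $s_i\in E_i$, and that $g_{i,\omega}$ comes from the orthogonal quotient metric of a Hermitian norm on $E_i\otimes_KK_\omega$. Let $R$ be the resultant of $X$ with respect to $f_0,\dots,f_d$ such that $R(s_0,\dots,s_d)=1$. Put $r_i=\dim\mathbb P(E_i)$ and $\delta_i=(D_0\cdots D_{i-1}D_{i+1}\cdots D_d)$.*

*(1.a) If $\omega$ is non-Archimedean, then $(\overline D_0\cdots\overline D_d)_\omega=\ln\|R\|_{\omega,\varepsilon}$, where $\|\cdot\|_{\omega,\varepsilon}$ is the $\varepsilon$-tensor product of the $\varepsilon$-symmetric powers of the dual norms.*

*(1.b) If $\omega$ is Archimedean, then*
$$(\overline D_0\cdots\overline D_d)_\omega=\int_{\mathbb S_0\times\cdots\times\mathbb S_d}\ln|R(z_0,\dots,z_d)|\,dz_0\cdots dz_d+\frac12\sum_{i=0}^d\delta_i\sum_{\ell=1}^{r_i}\frac1\ell,$$
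*where $\mathbb S_i$ is the unit sphere of $E_i\otimes_K\mathbb C$ and $dz_i$ is its invariant probability measure.*

**(2)** *Assume that $\mathcal A$ is discrete, or that some countable subfield of $K$ is dense in every $K_\omega$. If $\overline D_0,\dots,\overline D_d$ are integrable adelic Cartier divisors, then $\omega\mapsto(\overline D_0\cdots\overline D_d)_\omega$ is $\nu$-integrable.*

In (1.b) we have $r_i=\dim E_i-1$, as in [CM21, §3.8]; the introduction of that work writes $\dim E_i$. The scheme $X$ need not be reduced, trivial absolute values are allowed, and no product formula is assumed. Theorem A of [CM21], which constructs examples of adelic curves, is independent of this statement and is not discussed here.

Let us compare the methods. In [CM21], assertion (1) comes from two computations of the local height of $X\times\mathbb P(E_0^\vee)\times\cdots\times\mathbb P(E_d^\vee)$. These require the heights of multi-projective spaces, of the incidence scheme and of the resultant hypersurface. We stay on $X$. If $h(t)$ is the local height with respect to variable sections $t=(t_0,\dots,t_d)$, then $h(t)+\ln|R(t)|$ is constant. To find the constant, we take the minimum of $h$ over unit vectors in the non-Archimedean case and its mean in the Archimedean case. Both can be read off from the recursive definition of $h$.

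For assertion (2), three separate arguments are used in [CM21]. Non-Archimedean measurability is proved by a descending induction on the metrics. Archimedean measurability is proved with measurable families of embeddings, derivatives in étale coordinates and Riemann sums. Domination is proved by polarization and a finite projection to $\mathbb P^d$. We replace all three by one observation: the local intersection number $I_\omega(g)$ is Lipschitz in the Green functions $g$, with a constant $\Delta$ independent of $\omega$. Therefore
$$I_\omega(g)=\inf_\gamma\big(I_\omega(\gamma)+\Delta\,d_\omega(g,\gamma)\big),$$
where $d_\omega$ is the uniform distance and $\gamma$ runs over a countable set, independent of $\omega$, of families for which (1) computes $I_\omega(\gamma)$. This gives measurability. Comparison with a single $\gamma$ gives domination.

Several ideas come from earlier work. The use of Chow forms at all places of a measured family is due to Gubler [Gu97], and the normalized mixed resultant is that of [CM21]. The constancy of $h+\ln|R|$ is a form of the Poisson product formula, and it underlies Zhang's comparison of Chow forms with Deligne pairings [Zh96]. Averaging over hyperplanes is classical in the complex case (see [BGS94, §§1.4, 4.3]). Metrics defined by finitely many sections are also controlled through resultants in [DHS24]. The infimum above is McShane's formula for extending a Lipschitz function [Mc34].

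No result of [CM21] is used. Besides standard facts on norms and projective schemes, we rely on the defining properties of resultants and of local heights, and on two facts about metric families from [CM20] which involve no intersection theory. These inputs, all of which are also used in [CM21], are stated below as (R1)–(R2), (L1)–(L3) and (A1)–(A2).

The article is organized as follows. The first section recalls resultants, metrics and local intersection numbers. The second proves assertion (1), and the third proves assertion (2).

## 1. Reminder and preliminaries

In this section, $X$ is a projective scheme of dimension $d$ over a field $k$. We denote by $[X]$ the $d$-dimensional part of its fundamental cycle, on which all intersection numbers are taken. Closed subsets $Y_0,\dots,Y_d$ of $X$ *intersect properly* if
$$\dim\bigcap\nolimits_{j\in J}Y_j\leqslant d-\operatorname{card}(J)$$
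for every $J\subseteq\{0,\dots,d\}$, where $\dim\varnothing=-1$. Cartier divisors intersect properly if their supports do.

### 1.1. Resultants

Let $f_i:X\to\mathbb P(E_i)$, $0\leqslant i\leqslant d$, be closed immersions. Put
$$L_i=f_i^*\mathcal O(1),\qquad r_i=\dim E_i-1,\qquad\delta_i=(L_0\cdots L_{i-1}L_{i+1}\cdots L_d).$$
Elements of $E_i$ define sections of $L_i$. We do not require the map $E_i\to H^0(X,L_i)$ to be injective or surjective.

The *resultant* $R^X$ is a non-zero polynomial of multi-degree $(\delta_0,\dots,\delta_d)$ on $E_0\times\cdots\times E_d$, defined up to a scalar. Its divisor is the direct image of the incidence cycle over $[X]$ (see [GKZ94, Chapter 3] and [Ré01]). We only need the following properties.

**(R1)** The resultant commutes with extension of $k$. If $[X]=\sum m_aX_a$, then $R^X=\prod(R^{X_a})^{m_a}$.

**(R2)** If $k$ is algebraically closed and $X$ is integral, then $R^X(t_0,\dots,t_d)=0$ if and only if $t_0,\dots,t_d$ have a common zero on $X$.

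### 1.2. Norms and metrics

Assume now that $k$ is complete for an absolute value, which is the usual one if $k$ is $\mathbb R$ or $\mathbb C$. Let $\mathbb C_k$ be the completion of an algebraic closure of $k$. If the absolute value is trivial, we first replace $k$ in this definition by $k(T)$, completed for a Gauss absolute value with $|T|\neq1$.

For a finite family of non-negative numbers $a_j$, put
$$N\big((a_j)_j\big)=\begin{cases}\max_ja_j&\text{if $k$ is non-Archimedean,}\\ \big(\sum_ja_j^2\big)^{1/2}&\text{if $k$ is Archimedean.}\end{cases}$$
A norm on a finite-dimensional space $E$ is *Hermitian* if it is ultrametric in the first case and comes from an inner product in the second. It is *diagonal*, with basis $(e_j)$ and weights $w_j>0$, if $\|\sum a_je_j\|=N((|a_j|/w_j)_j)$. The basis is *orthonormal* when all weights are $1$. Every Hermitian norm is a limit of diagonal norms, in the sense that their ratios tend uniformly to $1$ [CM20, §1.2.6].

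A Hermitian norm on $E$ and a surjection $E\otimes\mathcal O_X\to L$ onto an invertible sheaf define the *orthogonal quotient metric* on $L$. At $x\in X^{\mathrm{an}}$, it is the quotient of the norm extended to the completed residue field of $x$. For a diagonal norm, it is characterized by
$$N\big((w_j|e_j|(x))_j\big)=1\qquad\text{for all }x\in X^{\mathrm{an}}.\tag{1.1}$$

Suppose that $k$ is non-Archimedean and that each $E_i$ has a diagonal norm, with weights $w_{ij}$ and coordinates $z_{ij}$. The $z_{ij}$ form an orthogonal basis of $E_i^\vee$ with norms $w_{ij}$, and orthogonal bases are preserved by $\varepsilon$-tensor products and symmetric powers. Hence, in multi-index notation,
$$\Big\|\sum\nolimits_ac_az^a\Big\|_\varepsilon=\max_a|c_a|\,w^a.\tag{1.2}$$
Both (1.1) and (1.2) are unchanged by extension of $k$.

An arbitrary norm on $E$ and a surjection $E\otimes\mathcal O_X\to L^{\otimes n}$ define a *quotient metric* on $L$, characterized by
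$$\sup_{e\in E\setminus\{0\}}\frac{|e|(x)}{\|e\|}=1\qquad\text{for all }x\in X^{\mathrm{an}}.\tag{1.3}$$
A metric is *semi-positive* if it is a uniform limit of quotient metrics. This property is stable under tensor products and extension of $k$, and orthogonal quotient metrics have it [CM20, §§2.2–2.3].

A *Green function* of a Cartier divisor $D$ is a function $g=-\ln|s_D|$, where $s_D$ is the canonical meromorphic section of $\mathcal O_X(D)$ and the metric is continuous. We use the same adjectives for $g$ as for the metric. The pair $(D,g)$ is *integrable* if it is a difference of two ample divisors with semi-positive Green functions. We write $\widehat{\operatorname{div}}(s)=(\operatorname{div}(s),-\ln|s|)$.

### 1.3. Local intersection numbers

By definition, local intersection numbers are computed after extension of scalars to $\mathbb C_k$. Over this field, let $Z$ be an $n$-cycle and $\overline D_0,\dots,\overline D_n$ be integrable metrized divisors which intersect properly on the components of $Z$. To these are attached a real number $(\overline D_0\cdots\overline D_n\mid Z)$ and a signed Radon measure $\mu_{\overline D_0\cdots\overline D_{n-1}\mid Z}$. They have the following properties (see [Gu03, CL06, CT09], and [GH17, §1] for arbitrary non-Archimedean fields).

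**(L1)** Both are linear in $Z$, and symmetric and multi-linear in the divisors. The measure depends only on the isometry classes of the metrized invertible sheaves. If $Z$ is a point, it is the Dirac mass at that point.

**(L2)** The Green function $g_n$ is integrable for this measure, and
$$(\overline D_0\cdots\overline D_n\mid Z)=(\overline D_0\cdots\overline D_{n-1}\mid D_n\cdot Z)+\int g_n\,d\mu_{\overline D_0\cdots\overline D_{n-1}\mid Z}.$$
The first term on the right is absent when $n=0$.

**(L3)** If $Z$ is effective and the metrics are semi-positive, the measure is positive, of mass $(D_0\cdots D_{n-1}\cdot Z)$. In the non-Archimedean case, it has finite support when the metrics come from models. This applies to metrics of the form (1.1) with all weights equal to $1$.

We omit $Z$ from the notation when $Z=[X]$.

**1.3.1. Lemma.** *Let $D_i=B_i-A_i$, $0\leqslant i\leqslant d$, be Cartier divisors which intersect properly, with $A_i$ and $B_i$ semi-ample. Let $g_i$ and $g_i'$ be Green functions of $D_i$, each of which is a difference of semi-positive Green functions of $B_i$ and $A_i$. Then*
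$$\big|\big((D_0,g_0)\cdots(D_d,g_d)\big)-\big((D_0,g'_0)\cdots(D_d,g'_d)\big)\big|\leqslant\Delta\sum_{i=0}^d\sup|g_i-g_i'|,$$
*where $\Delta$ is the largest of the intersection numbers $\prod_{j\neq i}(A_j+B_j)$.*

*Proof.* Change one Green function at a time, after moving it to the last position. By (L2), the difference is the integral of $g_i-g_i'$ against the measure attached to the other divisors. By (L1) and (L3), this measure has total variation at most $\Delta$. ∎

## 2. Local height of the resultant

We keep the notation of §1.1 over a complete valued field $k$, and we fix a resultant $R$ of $X$. Each $E_i$ carries a Hermitian norm, and $\overline L_i$ denotes $L_i$ with the orthogonal quotient metric.

In §2.1 and §2.2 we assume that $k$ is algebraically closed and non-trivially valued. Put
$$U=\{t\in E_0\times\cdots\times E_d\mid R(t)\neq0\}.$$
By (R1) and (R2), $t$ belongs to $U$ if and only if $t_0,\dots,t_d$ have no common zero on the support of $[X]$. Their divisors then intersect properly on each component of $[X]$. Indeed, if the $t_j$ with $j\in J$ vanished on a subvariety of dimension $>d-\operatorname{card}(J)$, the remaining sections would have a common zero on it, by ampleness. Thus the *local height*
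$$h(t)=\big(\widehat{\operatorname{div}}(t_0)\cdots\widehat{\operatorname{div}}(t_d)\big),$$
computed component by component, is defined for every $t\in U$.

### 2.1. Variation of the sections

**2.1.1. Proposition.** *The function $\Phi=h+\ln|R|$ is constant on $U$.*

*Proof.* By (R1) and (L1), we may assume that $X$ is integral.

**Step 1: changing one section.** Let $t,t'\in U$ differ only in the coordinate of index $i$. Let $\sum n_xx$ be the intersection cycle of the divisors $\operatorname{div}(t_j)$, $j\neq i$. It has degree $\delta_i$. Let $\lambda_x\in E_i^\vee$ be evaluation at $x$, in some basis of the fibre $L_i(x)$.

By multi-linearity, $h(t')-h(t)$ is the local intersection number of $\widehat{\operatorname{div}}(t_i'/t_i)$ with the $\widehat{\operatorname{div}}(t_j)$, $j\ne i$. Put $\widehat{\operatorname{div}}(t_i'/t_i)$ in the first position and apply (L2) repeatedly. The corresponding metrized sheaf is trivial, so every measure involving it vanishes. What remains is
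$$h(t')-h(t)=-\sum_xn_x\ln\left|\frac{\lambda_x(t_i')}{\lambda_x(t_i)}\right|.\tag{2.1}$$
In particular, $\Phi$ is continuous in each variable separately, for the topology of the absolute value.

**Step 2: general sections.** The $f_j$ are closed immersions. By Bertini's theorem [Jo83, I.6], there is therefore a non-empty Zariski open subset $V\subseteq U$ on which, for every $i$, all the multiplicities $n_x$ equal $1$.

Let $t\in V$. Since $f_i$ is injective, the $\lambda_x$ are $\delta_i$ pairwise non-proportional linear forms. By (R2), each of them divides the form $R(t_0,\dots,t_{i-1},\,\cdot\,,t_{i+1},\dots,t_d)$. This form is non-zero of degree $\delta_i$, so it is a scalar multiple of $\prod_x\lambda_x$. By (2.1), $\Phi(t')=\Phi(t)$ whenever $t'\in U$ differs from $t$ in one coordinate.

For $u$ in a non-empty Zariski open set depending on $t$, all the tuples
$$(u_0,\dots,u_{i-1},t_i,\dots,t_d),\qquad0\leqslant i\leqslant d+1,$$
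lie in $V$, and hence $\Phi(u)=\Phi(t)$. Any two such open sets meet. Thus $\Phi$ takes a constant value $c$ on $V$.

**Step 3: arbitrary sections.** Let $s\in U$. We show by induction on $i$ that
$$\Phi(s_0,\dots,s_{i-1},u_i,\dots,u_d)=c$$
for $(u_i,\dots,u_d)$ in a non-empty Zariski open set $W_i$. For $i=0$, take $W_0=V$.

Given $W_i$, let $W_{i+1}$ be the set of those $(u_{i+1},\dots,u_d)$ in the projection of $W_i$ such that $(s_0,\dots,s_i,u_{i+1},\dots,u_d)\in U$. It is an intersection of two non-empty Zariski open sets. The fibre of $W_i$ over a point of $W_{i+1}$ is a non-empty Zariski open subset of $E_i$, hence is dense for the topology of the absolute value. Letting $u_i$ tend to $s_i$ in this fibre, we obtain the assertion for $i+1$ by Step 1. The case $i=d+1$ reads $\Phi(s)=c$. ∎

### 2.2. Sections of norm one

For $t\in U$, define effective cycles $Z_i$ and measures $\mu_i$ by
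$$Z_d=[X],\qquad Z_{i-1}=\operatorname{div}(t_i)\cdot Z_i,\qquad\mu_i=\mu_{\overline L_0\cdots\overline L_{i-1}\mid Z_i}.$$
Iterating (L2) gives
$$h(t)=\sum_{i=0}^d\int_{X^{\mathrm{an}}}-\ln|t_i|\,d\mu_i.\tag{2.2}$$
The measure $\mu_i$ is positive, has mass $\delta_i$, and *depends only on $t_{i+1},\dots,t_d$*.

Let $\mathbb S_i$ be the unit sphere of $E_i$ and $\mathbb S=\mathbb S_0\times\cdots\times\mathbb S_d$. Since $|t_i|(x)\leqslant\|t_i\|$, we have
$$h(t)\geqslant-\sum_{i=0}^d\delta_i\ln\|t_i\|.\tag{2.3}$$
In particular, $h\geqslant0$ on $\mathbb S\cap U$.

**2.2.1. Proposition.** *Assume that each $E_i$ has an orthonormal basis.*

*(1) If $k$ is non-Archimedean, the minimum of $h$ on $\mathbb S\cap U$ is $0$.*

*(2) If $k=\mathbb C$, the mean of $h$ on $\mathbb S$ is $\kappa:=\frac12\sum_{i=0}^d\delta_i\sum_{\ell=1}^{r_i}\frac1\ell$.*

*Proof.* (1) Let $x\in X^{\mathrm{an}}$. By (1.1), the vectors $e$ of the unit ball of $E_i$ such that $|e|(x)<1$ form the preimage of a proper subspace of the reduction of this ball. The residue field of $k$ is infinite, so finitely many such subspaces do not cover the reduction. Hence, for any finite subset of $X^{\mathrm{an}}$, some $t_i\in\mathbb S_i$ satisfies $|t_i|=1$ on that subset.

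Choose $t_d,t_{d-1},\dots,t_0$ successively in this way. At stage $i$, take the finite set consisting of the support of $\mu_i$ (see (L3)) and one closed point on each component of $Z_i$. Then $t_i$ does not vanish identically on any component of $Z_i$. So the construction can be continued, and it ends with some $t\in U$. All the terms of (2.2) vanish for this $t$.

(2) The set $\mathbb S\setminus U$ is negligible. On $\mathbb S\cap U$, the function $h$ is non-negative, and it is continuous by Proposition 2.1.1. We may therefore integrate successively in $t_0,t_1,\dots,t_d$.

For fixed $x$, the function $t_i\mapsto|t_i|(x)$ is the modulus of a linear form of norm $1$. On the unit sphere of $\mathbb C^{r_i+1}$, its square is at most $u\in(0,1)$ with probability $1-(1-u)^{r_i}$. Hence
$$\int_{\mathbb S_i}-\ln|t_i|(x)\,dt_i=\frac12\int_0^1\frac{1-(1-u)^{r_i}}{u}\,du=\frac12\sum_{\ell=1}^{r_i}\frac1\ell.$$
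The $i$-th term of (2.2) does not depend on $t_0,\dots,t_{i-1}$, and $\mu_i$ does not depend on $t_i$. By Tonelli's theorem, the integral of this term in $t_i$ is $\delta_i$ times the above constant. ∎

### 2.3. The local formula

We return to an arbitrary complete valued field $k$.

**2.3.1. Theorem.** *Let $s_i\in E_i$ define Cartier divisors which intersect properly, and normalize $R$ by $R(s_0,\dots,s_d)=1$. Then*
$$\big(\widehat{\operatorname{div}}(s_0)\cdots\widehat{\operatorname{div}}(s_d)\big)=\begin{cases}\ln\|R\|_\varepsilon&\text{if $k$ is non-Archimedean,}\\[1ex]\displaystyle\int_{\mathbb S}\ln|R(z)|\,dz+\kappa&\text{if $k$ is Archimedean,}\end{cases}$$
*where, in the second case, the spheres are those of the spaces $E_i\otimes_k\mathbb C$.*

*Proof.* We first reduce to the case where $k$ is algebraically closed and non-trivially valued, and the $E_i$ have orthonormal bases. In the Archimedean case, it suffices to extend scalars to $\mathbb C$.

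In the non-Archimedean case, both sides are continuous in the norms. For the left side this follows from Lemma 1.3.1 with $A_i=0$. For the right side it holds because $\|\cdot\|_\varepsilon$ is monotone and homogeneous in each norm. We may thus assume that the norms are diagonal. By (1.1), (1.2) and (R1), we may then replace $k$ by $\mathbb C_k$. The value group is now dense in $\mathbb R_{>0}$, so by continuity we may assume that it contains the weights. Rescaling the bases makes them orthonormal.

Since $R(s)=1$, Proposition 2.1.1 gives
$$h(s)=h(t)+\ln|R(t)|\qquad\text{for all }t\in\mathbb S\cap U.$$
If $k=\mathbb C$, integrate over $\mathbb S$ and apply Proposition 2.2.1 (2).

Otherwise, Proposition 2.2.1 (1) gives $h(s)=\ln\max_{\mathbb S}|R|$. A non-zero polynomial over the infinite residue field does not vanish identically, so $\max_{\mathbb S}|R|$ is the largest absolute value of a coefficient of $R$. By (1.2), this is $\|R\|_\varepsilon$. ∎

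Taking $k=K_\omega$ proves assertion (1) of the Theorem.

## 3. Global intersection number

### 3.1. Reminder on adelic Cartier divisors

An *adelic curve* $S$ consists of a field $K$, a measure space $(\Omega,\mathcal A,\nu)$ and a family $\phi=(|\cdot|_\omega)_{\omega\in\Omega}$ of absolute values on $K$, such that $\omega\mapsto\ln|a|_\omega$ is measurable and integrable for each $a\in K^\times$. As in [CM21], the Archimedean absolute values are normalized by $|2|_\omega=2$. They therefore form a measurable set $\Omega_\infty$ of finite measure. We write $N_\omega$ for the function $N$ of §1.2 attached to the completion $K_\omega$.

Let $X$ be a projective $K$-scheme of dimension $d$, and put $X_\omega=X\otimes_KK_\omega$. A *metric family* on an invertible sheaf $L$ is a family $\varphi=(\varphi_\omega)$ of continuous metrics on the sheaves $L_\omega$.

A norm family on a $K$-vector space is *dominated* if the logarithm of the norm of each non-zero vector, and of each non-zero linear form, is bounded above by an integrable function of $\omega$. A metric family is *dominated* if its uniform distance to some family $\varphi_1\otimes\varphi_2^\vee$ is bounded by an integrable function, where $\varphi_1$ and $\varphi_2$ are quotient metric families of dominated norm families.

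A metric family is *measurable* if it satisfies the following two conditions.

- For each closed point $P$ of $X$, the norm of each vector of $P^*L$ is a measurable function on the places of the algebraic covering $S\otimes_K\kappa(P)$.
- On the set of trivial places, where all the spaces $X_\omega^{\mathrm{an}}$ coincide, the metric is measurable in $\omega$ at each point of rational exponent lying over the generic point of a curve.

This property is stable under tensor products and duals. We use two results of the monograph [CM20].

**(A1)** [CM20, Propositions 6.1.20 and 6.1.26] Assume that a countable subfield of $K$ is dense in every $K_\omega$. If $\varphi$ is a measurable metric family on $L$ and $s\in H^0(X,L)$, then $\omega\mapsto\sup_{X_\omega^{\mathrm{an}}}|s|_{\varphi_\omega}$ is measurable.

**(A2)** [CM20, §6.1] The uniform distance between two dominated metric families on the same invertible sheaf is bounded by an integrable function of $\omega$.

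An *adelic Cartier divisor* is a Cartier divisor $D$ with a measurable and dominated family $g$ of Green functions. The pair $(D,g)$ is *integrable* if it is a difference of two ample Cartier divisors on $X$ with families of semi-positive Green functions. We do not require these two families to be measurable or dominated.

### 3.2. Elementary families of Green functions

**3.2.1. Definition.** Let $B$ be an ample effective Cartier divisor on $X$, with canonical section $s$. Choose an integer $m\geqslant1$ such that $mB$ is very ample, a finite family $(e_j)$ spanning $H^0(X,\mathcal O_X(mB))$ over $K$, and real numbers $w_j>0$. The Green functions of $B$ given by
$$\beta_\omega=\frac1m\ln N_\omega\big((w_j\,|e_j/s^m|)_j\big),\qquad\omega\in\Omega,$$
form an *elementary family*. It is *unweighted* if all the $w_j$ equal $1$.

Thus $m\beta_\omega$ corresponds to the metric (1.1), and $\beta_\omega$ is semi-positive.

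An elementary family is measurable. Indeed, at a closed point $P$ its metric is given by the above formula in the absolute values of finitely many elements of $\kappa(P)$, and on the trivial places it does not depend on $\omega$.

An unweighted family is also dominated. Indeed, the norm family for which a fixed basis is orthonormal is dominated. The associated metrics (1.1) and (1.3) agree outside $\Omega_\infty$ and are at uniformly bounded distance on $\Omega_\infty$.

**3.2.2. Proposition.** *Let $B_0,\dots,B_d$ be ample effective Cartier divisors which intersect properly, with elementary families $\beta_0,\dots,\beta_d$. The function $\omega\mapsto((B_0,\beta_0)\cdots(B_d,\beta_d))_\omega$ is measurable. It is integrable if the families are unweighted.*

*Proof.* Let $s_i$, $m_i$, $(e_{ij})_j$ and $(w_{ij})_j$ be the data defining $\beta_i$, and let $F$ be $m_0\cdots m_d$ times the function in question. Let $E_i$ be the $K$-vector space with one basis vector for each $e_{ij}$. The surjection $E_i\to H^0(X,\mathcal O_X(m_iB_i))$ defines a closed immersion $X\to\mathbb P(E_i)$. Choose $\sigma_i\in E_i$ lifting $s_i^{m_i}$.

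Let $R=\sum_ac_az^a$, with $c_a\in K^\times$, be the resultant such that $R(\sigma_0,\dots,\sigma_d)=1$. This polynomial does not depend on $\omega$. We apply Theorem 2.3.1 to the diagonal norms with weights $w_{ij}$.

Outside $\Omega_\infty$, formula (1.2) gives
$$F(\omega)=\max_a\ln\big(|c_a|_\omega w^a\big).$$
This function is measurable, and it is integrable when all weights are $1$.

On $\Omega_\infty$, we have $F(\omega)=\int_{\mathbb S}\ln|R(wz)|\,dz+\kappa$. Here $\mathbb S$ is the product of the standard unit spheres, $wz=(w_{ij}z_{ij})$, and $K$ is embedded in $\mathbb C$ compatibly with $|\cdot|_\omega$. To remove the choice of embedding, note that the polynomial
$$Q(x,y)=R(x+\sqrt{-1}\,y)\,R(x-\sqrt{-1}\,y)$$
has coefficients in $K$. Since $dz$ is invariant under complex conjugation,
$$F(\omega)=\frac12\int_{\mathbb S}\ln\big|Q(w\operatorname{Re}z,\,w\operatorname{Im}z)\big|_\omega\,dz+\kappa.$$
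The function $|Q(x,y)|_\omega$ is continuous in the real variables $(x,y)$. It is measurable in $\omega$ when $(x,y)$ is rational, because then $Q(x,y)\in K$. Hence it is jointly measurable, and $F$ is measurable by Fubini's theorem.

Finally, suppose that all weights are $1$. By (2.3) and the integral formula, we have on $\Omega_\infty$
$$-\sum_i\delta_i\ln\|\sigma_i\|_\omega\leqslant F(\omega)\leqslant\ln\sum_a|c_a|_\omega+\kappa.$$
Both bounds are integrable, since $\nu(\Omega_\infty)$ is finite. ∎

**3.2.3. Proposition.** *Assume that a countable subfield $K_0$ of $K$ is dense in every $K_\omega$. Let $B$ be an ample effective Cartier divisor. There is a countable set $\mathcal E(B)$ of elementary families such that, for every $\omega$, every semi-positive Green function $g$ of $B_\omega$ is a uniform limit of functions $\beta_\omega$ with $\beta\in\mathcal E(B)$.*

*Proof.* Fix a basis of each space $H^0(X,\mathcal O_X(mB))$. Let $\mathcal E(B)$ consist of the elementary families whose weights are rational and whose sections have coordinates in $K_0$.

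We may assume that $g$ comes from a quotient metric, defined by a surjection onto $\mathcal O_{X_\omega}(nB_\omega)$. Measuring sections with this metric, we have for any elementary family
$$\sup|\beta_\omega-g|=\frac1m\sup_{x\in X_\omega^{\mathrm{an}}}\Big|\ln N_\omega\big((w_j|e_j|(x))_j\big)\Big|.\tag{3.1}$$
The right side makes sense for any sections $e_j$ defined over $K_\omega$.

Let $\epsilon>0$. By (1.3) and the compactness of $X_\omega^{\mathrm{an}}$, there are sections $u_1,\dots,u_p$ of $\mathcal O_{X_\omega}(nB_\omega)$ and numbers $v_j>0$ such that
$$e^{-\epsilon}\leqslant\max_jv_j|u_j|\leqslant1\qquad\text{on }X_\omega^{\mathrm{an}}.$$
Take $m=nq$, $e_j=u_j^q$ and $w_j=v_j^q$. The right side of (3.1) is then at most $\max\{\epsilon,(\ln p)/m\}$. For large $q$, it is less than $2\epsilon$ and $mB$ is very ample.

This strict inequality persists when we adjoin the fixed basis of $H^0(X,\mathcal O_X(mB))$ with sufficiently small rational weights. It also persists under small perturbations of the first $p$ sections and weights. Since $K_0$ is dense in $K_\omega$, we obtain $\beta\in\mathcal E(B)$ with $\sup|\beta_\omega-g|<2\epsilon$. ∎

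### 3.3. Integrability of local intersection numbers

It remains to pass from ample effective divisors to arbitrary ones.

**3.3.1. Lemma.** *Let $(D_i,g_i)$, $0\leqslant i\leqslant d$, be integrable, and assume that $D_0,\dots,D_d$ intersect properly. There are ample effective Cartier divisors $A_i$ and $B_i$ with the following properties: $D_i=B_i-A_i$; the divisors $A_0+B_0,\dots,A_d+B_d$ intersect properly; and $g_i$ is a difference of families of semi-positive Green functions of $B_i$ and $A_i$.*

*Proof.* Start with $Y_j=\operatorname{Supp}(D_j)$. For $i=0,\dots,d$ in turn, we construct $A_i$ and $B_i$ and replace $Y_i$ by $\operatorname{Supp}(A_i+B_i)$, in such a way that $Y_0,\dots,Y_d$ still intersect properly.

Write $\mathcal O_X(D_i)=M\otimes H^\vee$ with metric family $\varphi\otimes\psi^\vee$, where $M,H$ are ample and $\varphi,\psi$ are semi-positive. Let $\Sigma$ be the finite set consisting of the associated points of $X$ and, for each $J\subseteq\{0,\dots,d\}\setminus\{i\}$, the generic points of those components of $\bigcap_{j\in J}Y_j$ which have dimension $d-\operatorname{card}(J)$.

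No point of $\Sigma$ lies in $Y_i=\operatorname{Supp}(D_i)$. At an associated point, this is because every non-zero-divisor is a unit. At the other points, it follows from proper intersection.

The coherent ideal $\mathcal I=\mathcal O_X\cap\mathcal O_X(D_i)$ is therefore the unit ideal at each point of $\Sigma$. By the ampleness of $H$ and homogeneous prime avoidance, there are an integer $n\geqslant1$ and a section $a\in H^0(X,\mathcal I\cdot H^{\otimes n})$ which vanishes at no point of $\Sigma$.

Then $A_i=\operatorname{div}(a)$ is an effective Cartier divisor, and so is $B_i=D_i+A_i$, by the definition of $\mathcal I$. The support of $A_i+B_i$ avoids $\Sigma$, so proper intersection is preserved. Finally, the sheaves
$$\mathcal O_X(A_i)\cong H^{\otimes n},\qquad\mathcal O_X(B_i)\cong M\otimes H^{\otimes(n-1)}$$
are ample, and they carry the semi-positive families $\psi^{\otimes n}$ and $\varphi\otimes\psi^{\otimes(n-1)}$. ∎

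**3.3.2. Theorem.** *Assume that $\mathcal A$ is discrete, or that a countable subfield of $K$ is dense in every $K_\omega$. Let $\overline D_i=(D_i,g_i)$, $0\leqslant i\leqslant d$, be integrable adelic Cartier divisors which intersect properly. Then $\omega\mapsto(\overline D_0\cdots\overline D_d)_\omega$ is $\nu$-integrable.*

*Proof.* Write $D_i=B_i-A_i$ as in Lemma 3.3.1. Consider the tuples $\gamma=(\gamma_0,\dots,\gamma_d)$ with $\gamma_i=\beta_i-\alpha_i$, where $\beta_i$ and $\alpha_i$ are elementary families for $B_i$ and $A_i$. Put
$$I_\omega(\gamma)=\big((D_0,\gamma_0)\cdots(D_d,\gamma_d)\big)_\omega,\qquad d_\omega(g,\gamma)=\sum_{i=0}^d\sup_{X_\omega^{\mathrm{an}}}|g_{i,\omega}-\gamma_{i,\omega}|,$$
and define $I_\omega(g)$ in the same way.

By multi-linearity, $I_\omega(\gamma)$ is a signed sum of $2^{d+1}$ functions to which Proposition 3.2.2 applies. Moreover, Lemma 1.3.1 gives
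$$|I_\omega(g)-I_\omega(\gamma)|\leqslant\Delta\,d_\omega(g,\gamma),\tag{3.2}$$
where $\Delta$ depends only on the divisors $A_i$ and $B_i$.

**Domination.** Choose one $\gamma$ made of unweighted families. Then $I_\omega(\gamma)$ is integrable, and $d_\omega(g,\gamma)$ is bounded by an integrable function by (A2). By (3.2), $|I_\omega(g)|$ is bounded by an integrable function.

**Measurability.** There is nothing to prove if $\mathcal A$ is discrete. Otherwise, let $\Gamma$ be the countable set of those $\gamma$ for which $\beta_i\in\mathcal E(B_i)$ and $\alpha_i\in\mathcal E(A_i)$. By Proposition 3.2.3, we have $\inf_{\gamma\in\Gamma}d_\omega(g,\gamma)=0$ for every $\omega$. Hence (3.2) yields
$$I_\omega(g)=\inf_{\gamma\in\Gamma}\big(I_\omega(\gamma)+\Delta\,d_\omega(g,\gamma)\big).$$
Each $I_\omega(\gamma)$ is measurable in $\omega$. So is each $d_\omega(g,\gamma)$, by (A1) applied to the section $1$ of $\mathcal O_X$ and to the measurable metric families for which $|1|=\exp(\pm(g_i-\gamma_i))$. A countable infimum of measurable functions is measurable. ∎

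This proves assertion (2) of the Theorem. In particular, the global intersection number
$$(\overline D_0\cdots\overline D_d)_S=\int_\Omega(\overline D_0\cdots\overline D_d)_\omega\,\nu(d\omega)$$
is well defined.
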